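# Physical fixed points of the random field O(N) spin model at finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge24$, the one-loop renormalization group of the random field O($N$) spin model in $4+\epsilon$ dimensions has exactly one random field fixed point that is the covariance of a random potential. We construct this fixed point for all $N\ge18$, determine its differentiability, and prove that the critical flow converges to it.

Le Doussal and Wiese [1] found a family of fixed points with a linear cusp in the large $N$ limit of the random field O($N$) model. Sakamoto, Mukaida and Itoi [2] observed that each of them violates the Schwartz-Soffer inequality [3] in this limit. They argued that the transition is governed instead by the weakly singular fixed point of Tarjus and Tissier (TT) [4]. In reply, Le Doussal and Wiese [5] showed that the leading member of the family acquires a negative variance at order $1/N$.

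These arguments follow particular solutions from $N=\infty$, and they do not classify the fixed points at any finite $N$. The TT fixed point itself has been studied by expansions at coinciding replicas, by the $1/N$ expansion and numerically [4,6,7]. To our knowledge, neither its global existence nor its uniqueness has been proved. In this paper we prove both, with an explicit bound on $N$ and with no ansatz for the singularity. All statements concern the one-loop equation, that is, the leading order in $\epsilon$.

**Fixed point condition and results.** Let $N\ge3$ be an integer, $m=N-2$, $\epsilon>0$ and $z=\cos\phi$. Fisher's equation [8] for the random anisotropy function $R(z)$ is

$$\partial_tR=-\epsilon R+R'(1)(\nabla^2+2m)R+Q(R,R),\tag{1}$$

$$\nabla^2f=f_{\phi\phi}+m\cot\phi\,f_\phi,\qquad Q(f,g)=\frac12f_{\phi\phi}g_{\phi\phi}+\frac{m f_\phi g_\phi}{2\sin^2\phi}.$$

Primes denote $z$ derivatives, and we disregard additive constants in $R$. The exponents at a fixed point are $\eta=R'(1)$ and $\bar\eta=(N-1)R'(1)-\epsilon$ [9].

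Let $C_\ell$ be the Gegenbauer polynomial of index $m/2$, normalized by $C_\ell(1)=1$. It satisfies $\nabla^2C_\ell=-\lambda_\ell C_\ell$ with $\lambda_\ell=\ell(\ell+m)$, and $C_\ell'(1)=\lambda_\ell/(m+1)$. We call $R$ *physical* if

$$R=\text{const}+\sum_{\ell\ge1}R_\ell C_\ell,\qquad R_\ell\ge0,\qquad 0<\sum_\ell\lambda_\ell R_\ell<\infty .$$

By Schoenberg's theorem [10], this says that $R$ is the covariance of an isotropic random potential on the sphere whose force has finite variance. The condition is weaker than the positivity of the Taylor coefficients at $z=0$ used in [5,6]. A *random field* fixed point is one that is not even in $z$.

We also need the following quantities, known from the local analysis at $z=1$ [4,8]:

$$B(s)=ms(1-s)-(1+3s)^2,\qquad \Lambda_\gamma(s)=\gamma(2\gamma-1)(1+3s)-m\gamma(1-s)+m .$$

Note that $\Lambda_2=-dB/ds$. The roots of $B$ are

$$s_\pm=\frac{m-6\pm\omega}{2(m+9)},\qquad\omega=\sqrt{m(m-16)},$$

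and they are real exactly when $N\ge18$. In that case let $\gamma_*>2$ be the larger root of $\Lambda_\gamma(s_-)=0$.

**Theorem.**

(a) Every physical random field fixed point satisfies $R'>0$ on $(-1,1]$ and $\eta\le\bar\eta<2\eta$.

(b) A physical random field fixed point with $\bar\eta=\eta$ exists if and only if $N\ge18$, and it is then unique. This function $R_{\rm TT}$ belongs to $C^k[-1,1]$, for an integer $k$, if and only if $k<\gamma_*$.

(c) For $N\ge24$, $R_{\rm TT}$ is the only physical random field fixed point.

(d) Let $N\ge18$. Take a smooth physical initial condition with $R'(1)=\epsilon/m$ and $R''(1)/R'(1)<s_+$, for example $R=\epsilon z/m$. Then (1) has a unique smooth physical solution for all $t\ge0$, and it converges uniformly to $R_{\rm TT}$. The error is $O(e^{-\epsilon\omega t/m})$ for $N\ge19$ and $O(1/t)$ for $N=18$.

(e) For $N\ge19$, $R_{\rm TT}$ has exactly one relevant mode, even when deformations with a linear cusp are admitted.

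**Consequences of positivity.** Each $C_\ell(\cos\phi)$ is a positive combination of $\cos\ell\phi,\cos(\ell-2)\phi,\dots$. Its nonzero $z$ derivatives are positive multiples of Gegenbauer polynomials of higher index, so $|C_\ell^{(k)}|\le C_\ell^{(k)}(1)$. Moreover, $C_jC_k=\sum_\ell g_{jk\ell}C_\ell$, where $g_{jk\ell}>0$ if $j+k+\ell$ is even and $|j-k|\le\ell\le j+k$, and $g_{jk\ell}=0$ otherwise [11].

The quadratic term of (1) preserves positivity:

$$Q(C_j,C_k)=\sum_\ell Q_{jk}^\ell C_\ell,\qquad Q^\ell_{jk}=\tfrac18(\lambda_j+\lambda_k-\lambda_\ell)^2g_{jk\ell}\ge0.\tag{2}$$

Indeed, the mixed Hessian of $f(\mathbf S\cdot\mathbf S')$ is diagonal in frames parallel along the connecting geodesic, with entries $-f_{\phi\phi}$ (once) and $-f_\phi/\sin\phi$ ($m$ times). Thus $2Q$ is the contraction of two mixed Hessians. Insert the addition theorem for $C_j$ and $C_k$, and use $2\nabla Y_j\cdot\nabla Y_k=(\nabla^2+\lambda_j+\lambda_k)(Y_jY_k)$ for spherical harmonics at both $\mathbf S$ and $\mathbf S'$. This gives $8Q(C_j,C_k)=(\nabla^2+\lambda_j+\lambda_k)^2(C_jC_k)$, which is (2).

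For a physical $R$, put $a=R'(1)$ and $r=[R-R(1)]/a$, with Gegenbauer coefficients $r_\ell$. Define

$$y=r',\qquad s=r'',\qquad X=1+r_{\phi\phi}=1-zy+(1-z^2)s,\qquad M_k=\sum_\ell r_\ell C_\ell^{(k)}(1).$$

The series for $r$, $y$ and $r_{\phi\phi}$ converge uniformly, so (1) makes sense pointwise, and $|y|\le y(1)=1$. By Fatou's lemma, $r\in C^k[-1,1]$ if and only if $M_k<\infty$, and then $M_k=r^{(k)}(1)$.

If $c_n\ge0$ are the cosine coefficients of $r$, then $X=\sum_nn^2c_n(1-\cos n\phi)$. Hence $0\le X\le2$. If $r$ is not even, then $c_1>0$, so $X>0$ for $z<1$.

At a fixed point, put $\delta=m-\epsilon/a$ and $\kappa=m+\delta$. Then $\bar\eta=(1+\delta)\eta$, and (1) becomes $(\nabla^2+\kappa)r+Q(r,r)=\text{const}$. We use this equation in two forms:

$$(\lambda_\ell-\kappa)r_\ell=\sum_{j,k\ge1}Q^\ell_{jk}r_jr_k\qquad(\ell\ge1),\tag{3}$$

$$X^2+m(y-z)^2+m(1-z^2)=-2\kappa r.\tag{4}$$

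Since $X>0$, (4) shows that a random field fixed point is smooth on $(-1,1)$. Differentiating (4) gives

$$(1-z^2)s'=y+3zs-\frac{m(y-z)s+\delta y}{X}.\tag{5}$$

Near $z=1$ we use $x=1-z$, and a dot denotes $x\,d/dx$. Set

$$\sigma=\frac{1-y}{x}\ge0,\qquad q=\sigma-s=-\dot\sigma,\qquad D=\frac Xx=1+z\sigma+(1+z)s .$$

For a function of $x$, write $\bar f(x)=2x^{-2}\int_0^x\xi f(\xi)\,d\xi$. Then $-r=x-x^2\bar\sigma/2$, and (4) reads

$$D^2+m(1-\sigma)^2+m\bar\sigma-m=-2\delta r/x^2.\tag{6}$$

**Schwartz-Soffer inequality and monotonicity.** We prove (a). The left side of (6) is at least $-m$, while $-r/x\to1$ as $x\to0$. Hence $\delta\ge0$.

Some odd $j$ has $r_j>0$. Since $Q^2_{jj}>0$, (3) gives $r_2>0$. Since $Q^{j-2}_{2,j}>0$ for $j\ge3$, descent gives $r_1>0$. Finally $Q^1_{12}>0$ gives $\kappa<\lambda_1=m+1$. Therefore

$$0\le\delta<1.\tag{7}$$

To prove $y>0$, we show that $r$ is the first nonconstant eigenfunction of

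$$Hf=\nabla^2f+Q(r,f)=Af_{\phi\phi}+m\frac{\cos\phi-y/2}{\sin\phi}f_\phi,\qquad A=\frac{1+X}2\in[\tfrac12,\tfrac32].$$

Write $Hf=\rho^{-1}(Wf_\phi)_\phi$ with $W=A\rho$ and $\int_0^\pi\rho=1$, and put $F(\phi)=\int_0^\phi\rho$. Because $|y|\le1$, $W$ tends monotonically to zero near each endpoint. Hence $F(1-F)/W$ is bounded.

It follows that the positive symmetric kernel

$$G(\phi,\theta)=F(\min(\phi,\theta))\,[1-F(\max(\phi,\theta))]$$

is Hilbert-Schmidt on $L^2(d\theta/W)$. By the Perron-Frobenius theorem [12], its largest eigenvalue $1/\mu$ is simple and has a positive eigenfunction $v$. This function is concave in $F$ and vanishes at both endpoints.

Since $G$ is the Dirichlet Green function of $-d^2/dF^2$, the equation $Hr=-\kappa r+\text{const}$ shows that $-Wr_\phi=Wy\sin\phi$ is an eigenfunction with eigenvalue $1/\kappa$. It therefore suffices to prove $\kappa\le\mu$.

The functional $\Omega(f)=\int f\,dv$ is bounded on continuous functions and annihilates constants. We have

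$$v_\phi=\mu\rho(\phi)\int_0^\pi[\mathbf 1_{\phi<\theta}-F(\theta)]\frac{v(\theta)}{W(\theta)}\,d\theta .$$

For a polynomial $f(z)$, Fubini's theorem gives $\Omega(Hf)=\mu\int vf_\phi\,d\phi=-\mu\Omega(f)$. With $\Omega_\ell=\Omega(C_\ell)$ and (2), this implies

$$(\lambda_\ell-\mu)|\Omega_\ell|\le\sum_{j,k\ge1}r_jQ^k_{j\ell}|\Omega_k| .$$

Multiply by $r_\ell$, sum over $\ell\ge1$ and use (3). The sums converge because $\sum\lambda_\ell r_\ell<\infty$, and we obtain $(\kappa-\mu)\sum_\ell r_\ell|\Omega_\ell|\le0$. Since $r_1>0$ and $\Omega_1=\int v\sin\phi\,d\phi>0$, we have $\kappa\le\mu$. This proves (a).

**A convexity property.** Positivity also constrains the shape of $\sigma$.

*Lemma.* For a physical random field fixed point and $k\ge1$, we have $\sigma^{(k)}(z)\ge0$ when $2k/N\le z<1$.

*Proof.* The function $y$ is a convex combination of normalized Gegenbauer polynomials $c$ of index $\nu=N/2$. The inequality passes to locally uniform limits in the sense of distributions, so it suffices to treat one such $c$, of degree $n$. Then

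$$\sigma^{(k)}(z)=x^{-k-1}\int_z^1(1-\zeta)^kc^{(k+1)}(\zeta)\,d\zeta,$$

which vanishes if $n\le k$. Otherwise put $\beta=\nu+k+1$ and $U(\theta)=\sin^\beta\theta\;c^{(k+1)}(\cos\theta)$. The integral is $\int_0^\phi wU\,d\theta$, where $w=(1-\cos\theta)^k/\sin^{\nu+k}\theta$ and

$$U_{\theta\theta}+\Big[(n+\nu)^2-\frac{\beta(\beta-1)}{\sin^2\theta}\Big]U=0,\qquad\frac{w_\theta}{w}=\frac{k-\nu\cos\theta}{\sin\theta}\le0 .$$

We now use the classical comparison of consecutive arches [13]. The bracket increases on $(0,\pi/2)$. By Sturm's theorem, each arch of $|U|$ in this interval, reflected about its left zero, lies under the preceding arch. The first arch is positive and $w$ decreases. Each negative arch, complete or not, is therefore outweighed by the preceding positive one. ∎

**Absence of a cusp for $N\ge24$.** Let $m\ge22$ and consider any physical random field fixed point. Put

$$z_1=6/N\le\tfrac14,\qquad b=\tfrac2{25},\qquad p=2s-\sigma=\sigma-2q .$$

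A cusp term $\sqrt x$ in $y$ cancels in $p$, which is the reason for this choice of variable. We first show $p(z_1)<b$, then propagate this bound toward $z=1$, and finally deduce that there is no cusp.

*Step 1: $p(z_1)<b$.* By (a), we may drop $\delta y$ from (5) to get an upper bound on $s'$.

Suppose that $z\le0$ and $s\ge1/(m-1)$. Then

$$yX\le(y+|z|)(1+s)\le m(y-z)s,$$

so $[(1-z^2)^{3/2}s]'\le0$. If $s>1/(m-1)$ at some point of $(-1,0]$, it follows that $X\ge(1-z^2)s\to\infty$ as $z\to-1$. This contradicts $X\le2$. Hence $s(0)\le1/(m-1)<b$.

On $[0,z_1]$, wherever $s\ge1/(m-1)$, we have $3/4\le X\le1+s\le ms$. There (5) gives $s'\le\frac{16}{15}(3+\frac{4m}3)zs$. Since $32(4N+1)/(5N^2)<1.08<\ln3$, we obtain

$$s\le\frac1{m-1}\exp\frac{32(4N+1)}{5N^2}\le\frac17\qquad\text{on }[0,z_1].$$

Assume now that $p(z_1)\ge b$. Then $\sigma(z_1)\le\frac27-b<\frac14$. Together with $s\le\frac17$, this gives $y\ge\frac34\ge3z$ on $[0,z_1]$. At any point of this interval where $s=b$, (5) yields

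$$(1-z^2)s'\le y\Big[1+b-\frac{2mb}{3(1+b)}\Big]<0,$$

because $(1+b)^2=\frac{729}{625}<\frac{88}{75}\le\frac{2mb}3$. Thus $s(z_1)<b$. The Lemma gives $q=x\sigma'\ge0$, so $p=s-q<b$ at $z_1$. This contradicts the assumption.

*Step 2: $p<b$ on $[z_1,1)$.* Equation (5) can be written as

$$(1+z)D\dot s=m(1-\sigma)s+\delta y/x-D(y+3zs).$$

Use $y/x=-r/x^2+\bar\sigma/2-\sigma$, eliminate $\delta r/x^2$ by (6), and insert $\dot p=2\dot s+q$. The result is the exact identity

$$(1+z)D\dot p=m\big[(1-\sigma)p+\bar\sigma-\sigma\big]+\delta(\bar\sigma-2\sigma)-D(1+3p-6xs).\tag{8}$$

Suppose that $p=b$ and $\dot p\le0$ at a point of $[z_1,1)$. There $q\ge0$, $\sigma=b+2q$, $s=b+q$ and $1\le D\le1+3b+4q$. Also $\dot p=-3q+2x^2\sigma''$. Taylor's formula and the Lemma with $k=3$ give

$$\bar\sigma-\sigma\ge\Gamma,\qquad\Gamma:=\frac q3+\frac{x^2\sigma''}{12}=\frac{11q+\dot p}{24}.$$

The Lemma with $k=2$ and the assumption $\dot p\le0$ give $q/3\le\Gamma\le\sigma$.

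The square bracket in (8) is at least $b(1-b)-2bq+\Gamma\ge0$, so we may replace $m$ by $22$. By (7), the next term is at least $\Gamma-\sigma$. The last term is at least $-(1+3b+4q)(1+3b)$. Therefore

$$\Big[(1+z)D-\frac{23}{24}\Big]\dot p\ \ge\ 22b(1-b)-b-(1+3b)^2+\Big(\frac{253}{24}-6-56b\Big)q=\frac1{625}+\frac{37}{600}\,q .$$

The left side is nonpositive and the right side is positive, a contradiction.

Hence $\dot p>0$ wherever $p=b$. If $p\ge b$ at some point, it remains so as $z$ decreases to $z_1$, and Step 1 excludes this.

*Step 3: $\sigma\le b$ on $[z_1,1)$.* By Step 2,

$$\frac d{dx}\big[\sqrt x\,(\sigma-b)\big]=\frac{p-b}{2\sqrt x}<0 .$$

Suppose that $\sigma>b$ somewhere. Then $\sigma\to\infty$ as $x\to0$, and averaging the same monotonicity gives $\bar\sigma-\sigma\ge(\sigma-b)/3$.

We have $0\le D\le1+2\sigma+b$. From $D\ge0$ we get $s\ge-1-\sigma$, and hence $xs\ge-o(1)$, because $x\sigma=1-y\to0$. Put $\psi=b-p>0$. As $x\to0$, (8) gives

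$$(1+z)D\dot p\ge\big[m(\sigma-1)+3D\big]\psi+\sigma\big[m(\tfrac13-b)-3-6b-o(1)\big].$$

For small $x$ the right side is at least $3D\psi$. Thus $\dot\psi\le-\frac32\psi$, and $\psi\ge cx^{-3/2}$ for some $c>0$. On the other hand, $\psi=b+\sigma-2s\le b+2+3\sigma=O(1/x)$. This contradiction proves the step.

Fatou's lemma now gives $M_2\le b$, so $r\in C^2[-1,1]$. The left side of (6) tends to $-B(M_2)$ as $x\to0$. Hence $\delta=0$ and $B(M_2)=0$. Part (c) therefore follows from (b), to which we turn.

**Fixed points with dimensional reduction.** Let $N\ge3$ and $\delta=0$. Equation (6) gives $\sigma\le2$. As above, $M_2<\infty$ and $B(M_2)=0$. This requires $N\ge18$ and $M_2=s_\pm$. The two roots coincide at $N=18$.

Suppose that $N\ge19$ and $M_2=s_+$. By the Lemma, $u=s_+-\sigma$ is nonnegative, nondecreasing and concave in $x$ near $x=0$, with $u(0)=0$ and $\dot u=q$. For small $x>0$ we have $0\le D<1+3\sigma-2q$, so (6) gives

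$$4(1+3\sigma-q)\dot u+B(\sigma)<m(u-\bar u)=\frac m2\dot{\bar u}.$$

Here $q\to0$ and $B(\sigma)=(\omega+o(1))u$. For $m\ge17$ we have $s_+>1/4$ and $\omega>m-14$. Thus $7\dot u+(m-14)u<\frac m2\dot{\bar u}$ for small $x$.

Integrate this against $dx/x$ from $0$. Concavity gives $\int_0^xu\,d\xi/\xi\ge u$, and monotonicity gives $\bar u\le u$. We obtain $(m-7)u<mu/2$, which is impossible. Hence $M_2=s_-$.

To prove uniqueness, put

$$\mathcal F[r]=mr+\tfrac12\big[X^2+m(y-z)^2+m(1-z^2)\big]=(\nabla^2+m)r+Q(r,r)+\text{const}.$$

The fixed points with $\delta=0$ solve $\mathcal F[r]=0$. The linearization of $\mathcal F$ is

$$L_rh=X\big[(1-z^2)h''-zh'\big]+m(y-z)h'+mh ,$$

and $\mathcal F[r]-\mathcal F[\tilde r]=L_{(r+\tilde r)/2}(r-\tilde r)$ exactly.

Any physical $r$ with $M_2<\infty$ has $0\le\sigma\le M_2$ and $0\le D\le1+3M_2$. For $\gamma>1$ and $z<1$, this implies

$$x^{-\gamma}L_rx^\gamma=\gamma D\big[(\gamma-1)(1+z)+z\big]-m\gamma(1-\sigma)+m<\Lambda_\gamma(M_2).$$

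We obtain a maximum principle. If $h\in C^2[-1,1)$ and $h/x^\gamma$ has a positive maximum $K$ at $z_0\in[-1,1)$, then

$$L_rh(z_0)<\Lambda_\gamma(M_2)\,h(z_0).\tag{9}$$

To see this, note that $g=h-Kx^\gamma$ has the maximum $0$ at $z_0$. At an interior point, $L_rg\le0$ because $X\ge0$. At $z_0=-1$, we have $L_rg=(m+1)(1+y)g'\le0$.

The difference $h$ of two fixed points with $\delta=0$ and $M_2=s_-$ is $o(x^2)$, and it is annihilated by $L$ taken at their mean. Since $\Lambda_2(s_-)=-\omega\le0$, (9) forbids a positive maximum of $\pm h/x^2$. Thus $h=0$, which proves the uniqueness in (b).

**The TT fixed point and the critical flow.** We construct the fixed point as the limit of the flow. For a smooth solution of (1),

$$\partial_ta=-\epsilon a+ma^2,\qquad\partial_\tau r=\mathcal F[r],\qquad d\tau=a\,dt .\tag{10}$$

Expand $y=\sum_jy_j(z-1)^j$ to any finite order, with $y_j=M_{j+1}/j!\ge0$. The coefficients of $-X$ are $(2j+1)y_j+jy_{j-1}\ge0$ for $j\ge1$. Collecting powers in $\mathcal F$ gives

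$$\mathcal F[r]''(1)=-B(M_2),\qquad\mathcal F[r]^{(k)}(1)=\Lambda_k(M_2)M_k+E_k\quad(k\ge3).\tag{11}$$

Here $E_k$ is a polynomial in $M_2,\dots,M_{k-1}$ with nonnegative coefficients, and $E_k\ge k(k-1)^2M_{k-1}$. As an identity between Taylor coefficients, (11) needs only $M_k<\infty$, because $X$ and $y-z$ vanish at $z=1$.

*Existence of the flow.* Let $\Pi_n$ replace every $C_\ell$ with $\ell>n$ by $C_\ell'(1)z$. Solve the finite system $\partial_\tau r=\Pi_n\mathcal F[r]$, modulo constants, with initial value $\Pi_nr(0)$.

By (2), the coefficients $r_\ell$ remain nonnegative. The normalization $y(1)=1$ persists, since $\Pi_n$ preserves the first derivative at $z=1$ and

$$\mathcal F[r]'(1)=[y(1)-1]\,[y(1)+(m+3)s(1)].$$

On nonnegative coefficients, $\Pi_n$ can only lower the higher derivatives at $z=1$. Hence $\partial_\tau M_k$ is bounded above by the right sides of (11).

It follows that $M_2\le\max(M_2(0),s_-)$. Inductively, every $M_k$ is bounded on bounded $\tau$ intervals, uniformly in $n$. These bounds control all derivatives on $[-1,1]$ and make the truncation error tend to zero. The Arzelà-Ascoli theorem yields a smooth physical solution for all $\tau\ge0$.

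*Convergence.* This solution satisfies $\partial_\tau M_2=-B(M_2)$, so $M_2\to s_-$. The function $h=\partial_\tau r$ solves $\partial_\tau h=L_rh$, and $h/x^2$ is smooth on $[-1,1]$. At $z=1$, $h/x^2$ evolves exactly at the rate $\Lambda_2(M_2)$. Together with (9), this gives

$$\max_z\frac{|h(\tau)|}{x^2}\le\max_z\frac{|h(0)|}{x^2}\,\exp\int_0^\tau\Lambda_2(M_2)\,d\tau' .\tag{12}$$

The same estimate for the difference of two smooth physical solutions proves uniqueness of the flow.

For $N\ge19$, $M_2$ converges exponentially, and the exponential factor in (12) is $O(e^{-\omega\tau})$. For $N=18$, we have $M_2=\frac15-(25\tau+c)^{-1}$ with $c>0$, and the factor is $c^2/(25\tau+c)^2$. Both are integrable, so $r$ converges uniformly to a limit $r_*$.

Since $M_2$ stays bounded, the tails of $\sum\lambda_\ell r_\ell$ are uniformly small. Thus $y$ and $X$ also converge uniformly, and $r_*$ is physical with $r_*'(1)=1$ and $\mathcal F[r_*]=0$. Fatou's lemma gives $M_2\le s_-\le1/5$ for the limit. Therefore $r_*'\ge3/5$ on $[-1,1]$, and $r_*$ is not even.

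We set $R_{\rm TT}=\epsilon r_*/m$. This proves the existence in (b). It also proves (d), because $a=\epsilon/m$ is stationary in (10) and then $\tau=\epsilon t/m$.

*Singularity.* If $3\le k<\gamma_*$, then $\Lambda_j(s_-)<0$ for $3\le j\le k$. By (11) and induction, $M_k$ remains bounded along the flow, so it is finite for $r_*$.

Conversely, suppose that $M_k<\infty$ for $r_*$. Then $\Lambda_j(s_-)M_j=-E_j$ for $3\le j\le k$. Starting from $M_2>0$, induction gives $E_j>0$, $M_j>0$ and $\Lambda_j(s_-)<0$. Hence $k<\gamma_*$, which completes (b) and (c).

In particular, $R_{\rm TT}$ is never smooth at $z=1$. The threshold agrees with the subcusp exponent $\alpha=\gamma_*-1=N/2-9/2+O(1/N)$ proposed in [2,4].

**Stability.** In (e) we admit the deformations

$$f=\text{const}+cr_*+h,\qquad h\in C^2[-1,1),\qquad h^{(j)}=O(x^{3/2-j})\quad(j=0,1,2).$$

These include a linear cusp $f'\sim\sqrt{1-z}$. Modulo constants, the linearization of (1) maps $f$ to $\epsilon cr_*+(\epsilon/m)L_{r_*}h$, and $L_{r_*}h=O(x^{3/2})$. Thus $r_*$ is an eigenfunction with eigenvalue $\epsilon$, as noted in [4]. Any other eigenfunction, with eigenvalue $\lambda$, has $h\ne0$ and $(\epsilon/m)L_{r_*}h=\lambda h$.

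For $1<\gamma<3/2$, the function $|h|/x^\gamma$ attains its maximum at some $z_0<1$. Choose the phase so that $h(z_0)>0$, apply (9) to $\operatorname{Re}h$, and let $\gamma\to3/2$. We find

$$\operatorname{Re}\lambda\le\frac\epsilon m\Lambda_{3/2}(s_-).$$

The right side is the cusp eigenvalue identified in [6,7]. It is negative when $s_-<(m-6)/(3m+18)$. This holds for $m\ge17$, because

$$B\Big(\frac{m-6}{3m+18}\Big)=\frac{2m(m^2-12m-72)}{9(m+6)^2}>0 .$$

This proves (e).

**The phase transition.** The results divide into the following cases.

For $N\ge18$, a bare random field $R=a_0z$ develops no cusp while $a$ remains finite. By (10), it flows to the ferromagnetic fixed point $R=0$ if $a_0<\epsilon/m$, and to strong disorder if $a_0>\epsilon/m$. At the critical strength it converges to $R_{\rm TT}$, with $\eta=\bar\eta=\epsilon/(N-2)$. For $N\ge24$ no other random field fixed point, stable or unstable, is a covariance.

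For $3\le N\le17$, every physical random field fixed point has $\eta<\bar\eta<2\eta$, so dimensional reduction fails. Cuspy solutions in this range were found numerically in [4,9], and we have not addressed their existence.

For $18\le N\le23$, our argument does not exclude an additional fixed point with $\bar\eta>\eta$. A cuspy solution was found numerically for $N<8+6\sqrt3\simeq18.39$ [7], so (c) is not expected to hold at $N=18$. Whether it holds for $19\le N\le23$ remains open.

PACS numbers: 75.10.Nr, 64.60.Fr, 05.50.+q

[1] P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. **96**, 197202 (2006).

[2] Y. Sakamoto, H. Mukaida and C. Itoi, arXiv:cond-mat/0612476.

[3] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[4] G. Tarjus and M. Tissier, Phys. Rev. Lett. **93**, 267008 (2004); M. Tissier and G. Tarjus, Phys. Rev. Lett. **96**, 087202 (2006); arXiv:cond-mat/0606698.

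[5] P. Le Doussal and K. J. Wiese, arXiv:cond-mat/0612310.

[6] Y. Sakamoto, H. Mukaida and C. Itoi, Phys. Rev. B **74**, 064402 (2006).

[7] M. Baczyk, G. Tarjus, M. Tissier and I. Balog, arXiv:1312.6375.

[8] D. S. Fisher, Phys. Rev. B **31**, 7233 (1985).

[9] D. E. Feldman, Phys. Rev. Lett. **88**, 177202 (2002).

[10] I. J. Schoenberg, Duke Math. J. **9**, 96 (1942).

[11] G. E. Andrews, R. Askey and R. Roy, *Special Functions* (Cambridge University Press, 1999), Secs. 6.4 and 6.8.

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

[13] E. Makai, Acta Math. Acad. Sci. Hungar. **3**, 165 (1952).
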